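\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\rd}{\mathrm d}
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}

\title{Minimax estimation of the Fisher information and the score\\
of a density that may vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

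\begin{abstract}
We determine, up to logarithmic factors, how accurately the Fisher
information and the score function of a density can be estimated from $n$
independent observations. The density is compactly supported in $\bR^d$ and
has H\"older smoothness $s>2$. No lower bound is imposed on it, and nothing
is assumed about its zeros. In both problems the minimax exponent is
\[
\min\Big\{\frac{s-2}{s+d},\ \frac{s}{3s+2d-2}\Big\}.
\]
The second term comes from densities that nearly vanish along a hypersurface.
It shows that no degree of smoothness gives a rate faster than $n^{-1/3}$.
A single procedure, which does not use $s$, attains the exponent in both
problems.
\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent vectors in $\bR^d$ drawn from an unknown
density $f$. Our targets are the score $\nabla f/f$ and the Fisher information
\[
I(f):=\int_{\{f>0\}}\frac{|\nabla f|^2}{f}=4\int|\nabla\sqrt f|^2 .
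\]
The error of a vector field $\psi$ as an estimate of the score is the Fisher
divergence
\[
\cD(\psi,f):=\int_{\{f>0\}}\Big|\psi-\frac{\nabla f}{f}\Big|^2f
=\int\big|\psi\sqrt f-2\nabla\sqrt f\big|^2 .
\]
For a class $\Sigma$ of densities, the maximal risks of estimators $\tilde I$
and $\tilde\psi$ are
\[
\cR_n[\tilde I,\Sigma]:=\sup_{f\in\Sigma}\big(\bE_f[\tilde I-I(f)]^2\big)^{1/2},
\qquad
\cS_n[\tilde\psi,\Sigma]:=\sup_{f\in\Sigma}\bE_f\,\cD(\tilde\psi,f).
\]
Their infima over all estimators are denoted by $\cR_n[\Sigma]$ and
$\cS_n[\Sigma]$.

\begin{definition}
Let $s,L>0$, and let $m$ be the largest integer smaller than $s$. The class
$\Sigma(s,L)$ consists of the probability densities $f\in C^m(\bR^d)$ that
vanish outside $[0,1]^d$ and satisfy
\[
|\partial^\beta f(x)-\partial^\beta f(y)|\le L|x-y|^{s-m},
\qquad |\beta|=m,\quad x,y\in\bR^d .
\]
\end{definition}

Estimation of $I(f)$ goes back to Bhattacharya \cite{Bh}. The minimax theory
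of integral functionals \cite{BM,La} covers it only when $f$ stays away from
zero. A smooth density on $\bR^d$ with compact support never does, and the
integrand of $I(f)$ is singular exactly where observations are scarce. We know
of no earlier result giving the minimax exponent over $\Sigma(s,L)$, for either
problem and for any $s>2$ or $d$. Related work is reviewed in
Section~\ref{sec:disc}.

The answer is expressed through
\[
\theta_1:=\frac{s-2}{s+d},\qquad \theta_2:=\frac{s}{3s+2d-2},\qquad
\theta:=\min\{\theta_1,\theta_2\}.
\]
One has $\theta_1<\theta_2$ if and only if $s<s_*$, where
$s_*:=\frac14\big(8-d+\sqrt{d^2+16d+32}\big)\in[\frac72,4)$. Put
\begin{equation}\label{eq:rate}
\nu:=\frac{\ln n}{n},\qquad
\phi_n:=\begin{cases}\nu^{\theta},& s\ne s_*,\\
\nu^{\theta}\ln n,& s=s_*.\end{cases}
\end{equation}
We construct estimators whose risks are $O(\phi_n)$, and we show that this can
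be improved at most by a logarithmic factor.

The construction follows the idea used by Goldenshluger and Lepski \cite{GL}
for the norms $\|f\|_p$. They expand the functional around a smooth surrogate
of $f$ and estimate the linear term without bias, so that the remaining bias is
quadratic in the error of the surrogate. They bound the variance by integrals
of $f$ itself, and they treat small and large values of the functional by
different inequalities. Here this last dichotomy has to be applied locally, on
cubes fitted to the zeros of the density.

\section{Estimator construction}\label{sec:constr}

Here and in the proof of the upper bound the sample size is $2n$, which affects
only constants. Averages over the first and the second half of the sample are
written $\bP_n'$ and $\bP_n''$. For a vector field $\psi$ let
\[
V_\psi:=-2\,\mathrm{div}\,\psi-|\psi|^2 .
\]

\begin{lemma}\label{lem:id}
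If $\sqrt f\in H^1(\bR^d)$, and $\psi$ is Lipschitz with compact support, then
\[
\int V_\psi f=I(f)-\cD(\psi,f).
\]
\end{lemma}

This identity is classical \cite{Hu,Cox,Hy}, and its proof is recalled in the
Appendix. It plays the part of the representation of $\|f\|_p^p$ in \cite{GL}.
The statistic $\bP_n''V_\psi$ has bias $-\cD(\psi,f)$ and variance at most
$n^{-1}\int V_\psi^2f$. We therefore need a field $\psi$ for which both are
small. We first build one field for each pair $(s,L)$ with $s>2$, and then
choose among them.

\paragraph{Pilot density.}
A dyadic cube is a half-open dyadic subcube of $[0,1)^d$. If $R$ is such a
cube, $x_R$ is its centre and $R^*$ is the closed concentric cube with three
times its side. For $\rho>0$ put
\[
J_k^\rho u(x):=\max_{k\le|\beta|\le m}\rho^{|\beta|}|\partial^\beta u(x)| .
\]
Let $\cP$ be the set of polynomials of degree at most $m$ with coefficients in
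$n^{-m-1}\bZ\cap[-n,n]$. Let $\cE$ be the family of sets
\begin{equation}\label{eq:sets}
\bigcup\big\{R\subset Q:\ R\text{ dyadic of side }\rho,\
J_0^\rho P(x_R)\le t_1,\ J_2^\rho P(x_R)\ge t_2\big\},
\end{equation}
where $Q$ is a dyadic cube, $\rho\ge1/n$, $P\in\cP$ and $t_1,t_2\in[0,\infty]$.
It contains every dyadic cube of side at least $1/n$. Let $\cU$ be the family
of functions
\[
w=\mathbf 1_E\cdot\max\{-1,\min\{1,P/t\}\},\qquad
E\in\cE,\quad P\in\cP,\quad t\in2^{\bZ}\cap[1/n,n].
\]
For fixed $Q,\rho,P$, the thresholds in \eqref{eq:sets} produce at most
$(n^d+1)^2$ sets. Hence
\[
\eta_n:=n^{-1}\ln(2n^8|\cU|)\le C\nu .
\]
Call $g\in\Sigma(s,L)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\Big|\bP_n'w-\int wg\Big|\le2\Big(\eta_n\int w^2g\Big)^{1/2}+2\eta_n,
\qquad\forall w\in\cU .
\end{equation}
The pilot $g$ is the first admissible term of a fixed sequence that is dense in
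$\Sigma(s,L)$ for the sup-norm. Pilots of this kind are familiar from minimum
distance and multiresolution methods \cite{Ya,DK}. What matters here is the
choice of the sets \eqref{eq:sets}, which can follow thin curved regions where
the density is small.

\paragraph{Truncated score.}
A dyadic cube $R$ of side $\rho$ is \emph{flat} for $g$ if
\[
\rho^s\le\min_{R^*}g\qquad\text{and}\qquad\max_{R^*}g\le2\min_{R^*}g .
\]
Dyadic subcubes of flat cubes are flat, and $[0,1)^d$ is not flat. The maximal
flat cubes therefore partition $\{g>0\}$. For powers of two $\rho$ and $t$, let
$\cW_g(\rho,t)$ be the set of maximal flat cubes of side $\rho$ with
$t/2<\max_{R^*}g\le t$. The pair $(\rho,t)$ and its cubes are called
\emph{resolved} if
\begin{equation}\label{eq:N}
N:=\rho\,t^{q}/\nu\ge1,\qquad q:=1+(d-1)/s .
\end{equation}
Writing $\rho_R$ for the side of $R$, define
\begin{equation}\label{eq:field}
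\chi(x):=\max_{R\text{ resolved}}
\Big(1-\frac{\mathrm{dist}_\infty(x,R)}{\rho_R}\Big)_+,
\qquad\psi^{s,L}:=\chi\,\frac{\nabla g}{g}.
\end{equation}
By \eqref{eq:range} below there are finitely many resolved cubes. Thus
$\psi^{s,L}$ is Lipschitz, with compact support in $\{g>0\}$. We replace it by
zero if there is no pilot, if there is no resolved cube, or if
$\|\psi^{s,L}\|_\infty+\|V_{\psi^{s,L}}\|_\infty>n$.

\paragraph{Selection.}
Let $\Psi$ consist of the zero field and of the fields $\psi^{s,L}$ with
$s\in(2,\ln n]\cap\lceil\ln n\rceil^{-1}\bZ$ and $L\in\{1,\ldots,n\}$. Put
\begin{equation}\label{eq:est}
\Gamma(\psi):=7\big(\nu\,\bP_n''V_\psi^2\big)^{1/2}+30\nu\|V_\psi\|_\infty,
\qquad
\hat I:=\max_{\psi\in\Psi}\big\{\bP_n''V_\psi-\Gamma(\psi)\big\},
\end{equation}
and let $\hat\psi$ be the first maximizer. The penalty is an empirical
Bernstein bound, as in \cite{MP}.

\section{Main result}

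\begin{theorem}
Let $d\ge1$ and $s>2$.

{\rm(a)} For every $L>0$,
\[
\limsup_{n\to\infty}\ \phi_n^{-1}
\Big(\cR_n[\hat I,\Sigma(s,L)]+\cS_n[\hat\psi,\Sigma(s,L)]\Big)<\infty .
\]

{\rm(b)} There exist $L_0$ and $c>0$, depending on $s$ and $d$, such that for
all $L\ge L_0$ and all large $n$
\[
\cR_n[\Sigma(s,L)]\ge\frac{c}{\ln n}\Big(\frac{\ln n}{n}\Big)^{\theta},
\qquad
\cS_n[\Sigma(s,L)]\ge c\,n^{-\theta}.
\]
If $d=1$, then also $\cR_n[\Sigma(s,L)]\ge c\,n^{-1/3}$.
\end{theorem}

\begin{remark}\mbox{}\par
(i) Both minimax exponents equal $\theta$, and $\hat I$, $\hat\psi$ attain them
without knowledge of $s$ and $L$. For $s\ne s_*$ the upper and lower bounds
differ by a factor $\ln n$ for the information and $(\ln n)^\theta$ for the
score. We have not found the exact powers of the logarithm. We also make no
claim about the cost of computing the pilot.

(ii) The condition $s>2$ is necessary for uniformly consistent estimation of
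$I(f)$. Take $\zeta$ and $\varpi$ as in Section~\ref{sec:lower}, and compare
$\varpi$ with the density
$\delta^2\sin^2(\pi x_1/\delta)\zeta+(1-O(\delta^2))\varpi$. Both lie in a
fixed class $\Sigma(2,L_0)$. As $\delta\to0$ their $L_1$ distance tends to
zero, while their Fisher informations stay apart.

(iii) Donoho \cite{Do} showed that without smoothness assumptions only lower
confidence bounds for $I(f)$ are available. By \eqref{eq:oracle}, $\hat I$ is
such a bound: for large $n$ and \emph{every} density, $\hat I\le I(f)$ with
probability at least $1-4n^{-8}$. The theorem shows that this bound is nearly
as tight as possible on all the classes $\Sigma(s,L)$ at once.
\end{remark}

\section{Discussion}\label{sec:disc}

Two features separate our rates from those in the literature.
\begin{itemize}
\item\emph{Zeros are allowed.} Earlier minimax results assume a lower bound on
the density, a regular score or a shape constraint, or they concern a smoothed
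density.
\item\emph{The shape of the zeros matters.} For $s>s_*$ the hardest densities
are those with a narrow valley, not those that are small on a large set.
\end{itemize}

\subsection{Earlier results on the information and the score}

For smooth integral functionals of $f$ and $\nabla f$, Birg\'e and Massart
\cite{BM} identified $s=2+d/4$ as the threshold for $\sqrt n$--estimation.
Laurent \cite{La} constructed efficient estimators for $d=1$. One might expect
enough smoothness to restore the rate $n^{-1/2}$ when zeros are allowed. Since
$\theta\le1/3$, it does not. Without a lower bound on $f$, Cao et al.\
\cite{Cao} give finite-sample upper bounds for Bhattacharya's univariate
estimator and for a clipped version of it. Han, Jiao, Weissman and Wu
\cite{HJWW} bound $I(f)$ by norms of the second derivatives of $f$, as a step
towards the minimax rate for the entropy when $s\le2$. They do not estimate
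$I(f)$.

For the score, Wibisono, Wu and Yang \cite{WWY} obtained the rate
$n^{-2/(d+4)}$, up to logarithms, for sub-Gaussian densities with a Lipschitz
score. Such densities have no zeros. Lewis and Samworth \cite{LS} study
univariate log-concave densities, which have no zeros inside their support.
The papers \cite{Dou,Zh} estimate the score of $f$ convolved with a Gaussian
kernel, the first of them for $f$ bounded below on its support. These classes
and targets differ from ours, and none of these results gives either part of
the theorem.

\subsection{Flat regions and valleys}

The following heuristics explain the two exponents. The class contains
densities that oscillate between $0$ and $\ell^s$ at scale $\ell$. The
oscillations carry Fisher information of order $\ell^{s-2}$, and they cannot be
resolved when $n\ell^{s+d}\approx1$. This gives $\theta_1$.

Now let $f$ behave like $x_1^2+\rho^2$ near a hyperplane. Since
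\[
\int_{\bR}\Big(4-\frac{4x_1^2}{x_1^2+\rho^2}\Big)\rd x_1=4\pi\rho,
\]
the information depends on the square root of the height of the valley floor.
Smoothness lets this height vary along the valley at scale $\ell=\rho^{2/s}$.
A piece of the floor of this size holds about $n\rho^3\ell^{d-1}$
observations. Setting this number equal to one gives $\rho=n^{-\theta_2}$.
Valleys are excluded by flatness conditions such as that of \cite{RS}. The main
point of the upper bound is that no other kind of zero is harder than these
two.

\section{Proofs}

Throughout, $n$ is large and $c,C$ are positive constants depending only on
$s,d,L$. In the proof of part (a) they can be kept fixed when $s$ is replaced
by any $s'\le s$ close enough to $s$. We write
$|\nabla^2u|:=\max_{i,j}|\partial_i\partial_ju|$.

\subsection{Preliminaries}

\subsubsection{Local polynomial inequalities}

Let $u$ be an element of $\Sigma(s,L)$ or the difference of two elements. Its
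derivatives up to order $m$ are bounded by $C$. Its Taylor polynomial $P$ of
degree $m$ at $y$ satisfies $|\partial^\beta(u-P)(x)|\le C|x-y|^{s-|\beta|}$.
Rounding the coefficients shows that for every dyadic cube $Q$ of side
$\ell\ge1/n$ there is $P\in\cP$ with
\begin{equation}\label{eq:net}
|\partial^\beta(u-P)|\le C\ell^{s-|\beta|}\quad\text{on }Q,\qquad|\beta|\le m .
\end{equation}

Let $Q$ be any cube of side $\ell\le1$, and let $y\in Q$. If $P$ is a
polynomial of degree at most $m$, then $\sup_Q|P|\asymp J_0^\ell P(y)$. By
Markov's inequality, $|P|\ge\frac12\sup_Q|P|$ on a subset of $Q$ of measure at
least $c|Q|$. Consequently, for $\lambda\ge1$ and $k=0,1,2$,
\begin{gather}
\sup_{|x-y|\le\lambda\ell}\ell^k|\nabla^ku(x)|
\le C_\lambda\big(J_0^\ell u(y)+\ell^s\big),\qquad
J_0^\ell u(y)\le C\big(\sup_Q|u|+\ell^s\big),\label{eq:jet}\\
|u|\ge\tfrac12\sup_Q|u|-C\ell^s\quad
\text{on a subset of $Q$ of measure at least }c|Q|.\label{eq:frac}
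\end{gather}

We also use Glaeser's inequality \cite{Gl}. If $u\ge0$ and
$|\nabla^2u|\le B/\ell^2$ on the ball of radius $\ell$ around $x$, and
$u(x)\le B$, then
\begin{equation}\label{eq:glaeser}
|\nabla u(x)|^2\le C\,u(x)B/\ell^2 .
\end{equation}
To see this, expand $u$ in the direction $-\nabla u(x)$ with step
$\ell\sqrt{u(x)/B}$. In particular, $\sqrt f$ is Lipschitz and $I(f)\le C$ on
$\Sigma(s,L)$.

\subsubsection{Some facts about flat cubes}

For a pair $(\rho,t)$ put
\[
\delta:=(t/\rho^2)^{1/(s-2)},\qquad T:=\frac{t}{\rho\delta}=\delta^{s-3}\rho .
\]
One may think of $\delta$ as the least possible spacing of valleys of width
$\rho$ and height $t$. The next three lemmas are proved in the Appendix.
Stopping-time decompositions of nonnegative functions go back to Fefferman and
Phong \cite{FP}. The use of polynomial approximation to cover near-critical
sets is in the spirit of Yomdin \cite{Yo}.

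\begin{lemma}\label{lem:flat}
There is $C_1$ such that, for all $g\in\Sigma(s,L)$ and $R\in\cW_g(\rho,t)$,
one has $J_0^\rho g(x_R)\le C_1t$ and
\[
\text{either}\quad t\le C_1\rho^s\quad\text{or}\quad J_2^\rho g(x_R)\ge t/C_1 .
\]
Moreover, $\rho\le\delta\le C$.
\end{lemma}

\begin{lemma}\label{lem:cover}
Let $g\in\Sigma(s,L)$, $K\ge1$ and $\rho\le\ell\le1$. The set
\[
Z_K:=\big\{y:\ J_0^\rho g(y)\le Kt,\ J_2^\rho g(y)\ge t/K\big\}
\]
meets at most $C(K)\,\ell^{1-d}/\delta$ dyadic cubes of side $\ell$.
\end{lemma}

If $t\le C_1\rho^s$, then $\delta\le C\rho$. Otherwise the centres of the cubes
in $\cW_g(\rho,t)$ lie in $Z_{C_1}$. In both cases
\begin{equation}\label{eq:vol}
\sum_{R\in\cW_g(\rho,t)}|R|\le C\rho/\delta .
\end{equation}
For $R\in\cW_g(\rho,t)$, the definition of flatness and \eqref{eq:jet} give
\begin{equation}\label{eq:ong}
t/4<g\le t\ \text{ on }R^*,\qquad
\rho^k|\nabla^kg|\le C_\lambda t\ \text{ within distance $\lambda\rho$ of }x_R,
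\quad k=0,1,2 .
\end{equation}
Hence
\begin{equation}\label{eq:trivial}
\sum_{R\in\cW_g(\rho,t)}\int_R|\nabla\sqrt g|^2\le CT .
\end{equation}
Since $t\le C\rho^2$ and $1+2q=1/\theta_2$, every resolved cube satisfies
\begin{equation}\label{eq:range}
\nu\le t\le C,\qquad\rho\ge c\,\nu^{\theta_2}\ge1/n .
\end{equation}

Put
\[
a:=\frac{2s-2}{2s+d},\qquad
\Phi:=\nu^\theta\big(1+\min\{\ln n,\ |\theta_1-\theta_2|^{-1}\}\big).
\]

\begin{lemma}\label{lem:sum}
With sums taken over the powers of two $\rho,t$ such that
$\rho\le\delta\le C$,
\[
\sum_{N<1}T+\sum_{N\ge1}TN^{-a}\le C\Phi,\qquad
\nu\sum_{N\ge1}\rho^{-2}T\le C\Phi^2 .
\]
\end{lemma}

\subsection{Reduction to the risk of one field}

Condition on the first half of the sample. Let $\psi\in\Psi$, $V=V_\psi$,
$B=\|V\|_\infty$ and $\epsilon=10\nu$. Apply Bernstein's inequality to $V$ and
to $V^2$. With probability at least $1-4n^{-10}$,
\[
\Big|\bP_n''V-\int Vf\Big|\le\Big(2\epsilon\int V^2f\Big)^{1/2}+\tfrac23B\epsilon,
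\qquad
\Big|\bP_n''V^2-\int V^2f\Big|\le\tfrac12\int V^2f+\tfrac43B^2\epsilon .
\]
These inequalities imply
\[
\Big|\bP_n''V-\int Vf\Big|\le\Gamma(\psi)
\le C\Big(\nu\int V^2f\Big)^{1/2}+C\nu B .
\]
Since $|\Psi|\le n^2$, this holds for all $\psi\in\Psi$ simultaneously with
probability at least $1-4n^{-8}$. By Lemma~\ref{lem:id}, we then have
$\hat I\le I(f)-\cD(\hat\psi,f)$ and
$\hat I\ge I(f)-\cD(\psi,f)-2\Gamma(\psi)$. Thus, for every $\psi\in\Psi$,
\begin{equation}\label{eq:oracle}
0\le\cD(\hat\psi,f)\le I(f)-\hat I
\le\cD(\psi,f)+C\Big(\nu\int V_\psi^2f\Big)^{1/2}+C\nu\|V_\psi\|_\infty .
\end{equation}

\subsection{Proof of Theorem, part (a)}

We bound the bias term and then the variance terms in \eqref{eq:oracle} for the
field \eqref{eq:field}. Both bounds are deterministic statements about two
admissible densities.

\subsubsection{Bound for the bias}

\begin{proposition}\label{prop:local}
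Let $f,g\in\Sigma(s,L)$ be admissible, and let $(\rho,t)$ be resolved. Then
\[
\sum_{R\in\cW_g(\rho,t)}\int_{R^*}
\Big(|\nabla\sqrt f-\nabla\sqrt g|^2+\rho^{-2}(\sqrt f-\sqrt g)^2\Big)
\le CTN^{-a}.
\]
\end{proposition}

\paragraph{Proof.}
Assume that $\cW_g(\rho,t)$ is not empty. Denote the integrand by $G$ and the
left-hand side by $\Xi$. Put $u=f-g$ and $H(z)=\min\{z^2/t,|z|\}$. Note that
$H(z+z')\le4H(z)+4H(z')$.

\smallskip
$1^0$. Let $Q$ be a dyadic cube of side $\ell\ge1/n$ with $\ell^s\le t$. Let
$E\in\cE$ be a subset of $Q$ on which $g\le Ct$. We claim that
\begin{equation}\label{eq:huber}
\int_EH(u)\le C\big(\nu+\ell^{2s}|E|/t\big).
\end{equation}
Take $P$ from \eqref{eq:net}, and put
$w=\mathbf 1_E\max\{-1,\min\{1,P/t\}\}$. By \eqref{eq:range}, $w\in\cU$. Let
$Y=\int wP=\int_EH(P)$. On $E$ we have $tw^2\le H(P)$, $w^2|P|\le H(P)$ and
$f+g\le Ct+|P|$. Hence $\int w^2(f+g)\le CY$, and \eqref{eq:adm} for $f$ and
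$g$ gives
\[
\Big|\int wu\Big|\le C(\nu Y)^{1/2}+C\nu .
\]
By the Cauchy--Schwarz inequality,
$|\int w(u-P)|\le C\ell^s(|E|Y/t)^{1/2}$. Adding the two bounds, we get
$Y\le C(\nu+\ell^{2s}|E|/t)$. Since $H(u)\le4H(P)+C\ell^{2s}/t$ on $E$,
\eqref{eq:huber} follows.

\smallskip
$2^0$. Let $R\in\cW_g(\rho,t)$, and let $S\subset R^*$ be a dyadic cube of side
$r\le\rho$. We claim that
\begin{equation}\label{eq:inverse}
\int_{S^*\cap R^*}G\le Cr^{-2}\Big(\int_SH(u)+r^{2s}|S|/t\Big).
\end{equation}
Put $e=\sup_S|u|+r^s$. By \eqref{eq:frac},
$|S|H(e)\le C\big(\int_SH(u)+r^{2s}|S|/t\big)$. So it suffices to show that
$G\le Cr^{-2}H(e)$ on $S^*\cap R^*$. By \eqref{eq:jet} there is $C_2\ge1$ such
that $r^k|\nabla^ku|\le C_2e$, $k=0,1,2$, within distance $r$ of $S^*$.

Suppose that $C_2e\le t/8$. Then $f\asymp g\asymp t$ on $S^*\cap R^*$, by
\eqref{eq:ong}. On this set $|\sqrt f-\sqrt g|\le Ce/\sqrt t$ and
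\[
|\nabla\sqrt f-\nabla\sqrt g|
\le C\big(t^{-1/2}|\nabla u|+t^{-3/2}|u|\,|\nabla g|\big)\le\frac{Ce}{r\sqrt t}.
\]
Thus $G\le Cr^{-2}e^2/t=Cr^{-2}H(e)$.

Suppose that $C_2e>t/8$. Then $H(e)\ge ce$. By \eqref{eq:ong}, both $f$ and $g$
are at most $Ce$ within distance $r$ of $S^*$, and their second derivatives
there are at most $Ce/r^2$. By \eqref{eq:glaeser},
$|\nabla\sqrt f|^2+|\nabla\sqrt g|^2\le Ce/r^2$ on $S^*$. Again
$G\le Cr^{-2}H(e)$.

\smallskip
$3^0$. Put $\ell_0=(t\nu/\rho)^{1/(2s+d-1)}$. Then $\ell_0\le1$, and
\begin{equation}\label{eq:l0}
\ell_0^s/t=N^{-s/(2s+d-1)}\le1 .
\end{equation}
Consider first the case $\ell_0\ge K_0\rho$, where $K_0\ge2$ is a large
constant. Let $\ell\in(\ell_0/2,\ell_0]$ be a power of two. If $K_0^s>C_1$,
then $t>C_1\rho^s$, so the centres of all cubes of $\cW_g(\rho,t)$ lie in
$Z_{C_1}$. By Lemma~\ref{lem:cover}, at most $C\ell^{1-d}/\delta$ dyadic cubes
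$Q$ of side $\ell$ contain such a cube.

For each of these $Q$, let $P\in\cP$ approximate $g$ as in \eqref{eq:net}. On
$Q$,
\[
J_0^\rho(g-P)\le C\ell^s\le C_3t,\qquad
J_2^\rho(g-P)\le C\rho^2\ell^{s-2}\le\frac{Ct}{K_0^2}\le\frac{t}{4C_1},
\]
where the last inequality fixes $K_0$. Let $E_Q$ be the set \eqref{eq:sets}
with $t_1=(C_1+C_3)t$ and $t_2=t/(2C_1)$. It contains every cube of
$\cW_g(\rho,t)$ that lies in $Q$. Conversely, every cube of side $\rho$ in
$E_Q$ has its centre in $Z_K$, with $K=4C_1+2C_3$. Therefore $g\le Ct$ on $E_Q$
by \eqref{eq:jet}. Also $\sum_Q|E_Q|\le C\rho/\delta$, by
Lemma~\ref{lem:cover} applied at scale $\rho$.

Now use \eqref{eq:inverse} with $S=R$, and then \eqref{eq:huber} with $E=E_Q$:
\[
\Xi\le\frac{C}{\rho^2}\sum_Q\Big(\nu+\frac{\ell^{2s}|E_Q|}{t}\Big)
\le\frac{C}{\rho^2\delta}\Big(\nu\ell^{1-d}+\frac{\ell^{2s}\rho}{t}\Big)
\le CT\Big(\frac{\ell_0^s}{t}\Big)^2 .
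\]
This is at most $CTN^{-a}$, by \eqref{eq:l0} and because $2s/(2s+d-1)\ge a$.

\smallskip
$4^0$. Let $\ell_0<K_0\rho$. Then $\ell_1:=(t\nu)^{1/(2s+d)}\le C\rho$. Choose a
power of two $\ell\le\rho$ with $\ell\asymp\ell_1$. By \eqref{eq:range},
$\ell\ge1/n$. Tile each $R^*$ by dyadic cubes of side $\ell$, and apply
\eqref{eq:inverse} and \eqref{eq:huber} with $S=E=Q$ equal to a tile. By
\eqref{eq:vol},
\[
\Xi\le\frac{C\rho}{\delta\ell^2}\Big(\nu\ell^{-d}+\frac{\ell^{2s}}{t}\Big)
\le CT\rho^2\nu^at^{a-2}
=CTN^{-a}\Big(\frac{\rho^s}{t}\Big)^{(2+a)/s}.
\]
The equality uses $\nu=\rho t^q/N$ and $a(1+q)-2=-(2+a)/s$. Since
$\rho^s\le t$, the proof is complete.
\epr

\begin{proposition}\label{prop:bias}
Let $f,g\in\Sigma(s,L)$ be admissible, and let $\psi=\chi\nabla g/g$ be the
field in \eqref{eq:field}. Then $\cD(\psi,f)\le C\Phi$.
\end{proposition}

\paragraph{Proof.}
Let $\Omega_f$ and $\Omega_g$ be the unions of the resolved cubes of $f$ and of
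$g$. By \eqref{eq:trivial} and Lemma~\ref{lem:sum},
\begin{equation}\label{eq:drop}
\int_{\Omega_f^c}|\nabla\sqrt f|^2+\int_{\Omega_g^c}|\nabla\sqrt g|^2\le C\Phi .
\end{equation}
Proposition~\ref{prop:local} and Lemma~\ref{lem:sum} bound the integral of
$|\nabla\sqrt f-\nabla\sqrt g|^2$ over $\Omega_g$ by $C\Phi$. The roles of $f$
and $g$ can be exchanged, so the same bound holds over $\Omega_f$. On
$\Omega_f^c\cap\Omega_g^c$ we use \eqref{eq:drop}. Hence
$\int|\nabla\sqrt f-\nabla\sqrt g|^2\le C\Phi$. Next,
\[
\psi\sqrt f-2\nabla\sqrt f
=\psi(\sqrt f-\sqrt g)-2(1-\chi)\nabla\sqrt g+2(\nabla\sqrt g-\nabla\sqrt f).
\]
The squared $L_2$ norm of each term on the right is at most $C\Phi$. For the
last term this has just been shown. For the second it follows from
\eqref{eq:drop}, since $\chi=1$ on $\Omega_g$. For the first, \eqref{eq:ong}
gives $|\psi|^2\le C\sum_R\rho_R^{-2}\mathbf 1_{R^*}$, where the sum runs over
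the resolved cubes of $g$. Then Proposition~\ref{prop:local} and
Lemma~\ref{lem:sum} apply.
\epr

\subsubsection{Bound for the variance}

\begin{proposition}\label{prop:var}
Under the assumptions of Proposition~\ref{prop:bias},
\[
\nu\int V_\psi^2f\le C\Phi^2,\qquad
\|\psi\|_\infty^2+\|V_\psi\|_\infty\le C\nu^{-2\theta_2}.
\]
\end{proposition}

\paragraph{Proof.}
At almost every point where $\chi>0$, the gradient of $\chi$ equals the
gradient of one of the functions in the maximum \eqref{eq:field}. With
\eqref{eq:ong}, this gives
\[
|\psi|^2+|V_\psi|\le C\max_{R\text{ resolved}}\rho_R^{-2}\mathbf 1_{R^*}
\quad\text{a.e.}
\]
The second assertion now follows from \eqref{eq:range}. For the first, use
$f\le2g+2(\sqrt f-\sqrt g)^2$, \eqref{eq:vol} and
Proposition~\ref{prop:local}. For a resolved pair they give
\[
\sum_{R\in\cW_g(\rho,t)}\int_{R^*}f
\le Ct\rho/\delta+C\rho^2TN^{-a}\le C\rho^2T .
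\]
Thus $\int V_\psi^2f\le C\sum_{N\ge1}\rho^{-2}T$, and Lemma~\ref{lem:sum}
finishes the proof.
\epr

\subsubsection{Completion of the proof of part (a)}

Let $f\in\Sigma(s,L)$. The grid that defines $\Psi$ contains a pair $(s',L')$
such that
\[
m<s'\le s,\qquad s-s'\le1/\ln n,\qquad L'\le C,\qquad
\Sigma(s,L)\subset\Sigma(s',L').
\]
The quantity $\Phi$ computed at $s'$ is at most $C\phi_n$, because $\theta_1$
and $\theta_2$ are Lipschitz functions of $s$.

By Bernstein's inequality and a union bound, with probability at least
$1-n^{-8}$ the density $f$ satisfies \eqref{eq:adm} for $(s',L')$ with strict
inequalities. On this event a pilot $g$ exists, and both $f$ and $g$ are
admissible. Since $\theta_2\le1/3$, Proposition~\ref{prop:var} shows that the
field \eqref{eq:field} is not discarded for being too large, and that
$\nu\|V_\psi\|_\infty\le C\nu^{\theta_2}$. Substituting
Propositions~\ref{prop:bias} and~\ref{prop:var} into \eqref{eq:oracle}, we
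obtain
\[
0\le\cD(\hat\psi,f)\le I(f)-\hat I\le C\phi_n
\]
with probability at least $1-5n^{-8}$. On the remaining event,
$0\le\hat I\le n$ and $\cD(\hat\psi,f)\le2n^2+2I(f)$ almost surely. This event
therefore contributes $O(n^{-3})$ to either risk.
\epr

\subsection{Proof of Theorem, part (b)}\label{sec:lower}

We use Assouad's lemma and the method of two fuzzy hypotheses
\cite[Chapter~2]{Ts}. Priors with matching moments are a standard device for
nonsmooth functionals \cite{LNS,CL,WY}.

\smallskip
$1^0$. \emph{The family.} Fix smooth functions $\zeta$ and $\omega$ with values
in $[0,1]$. The function $\zeta$ is supported in $(0,\frac23)^d$ and equals $1$
on $[\frac14,\frac12]^d$. The function $\omega$ is supported in
$(-\frac12,\frac12)^d$ and equals $1$ on $[-\frac14,\frac14]^d$. Fix also a
smooth density $\varpi$ supported in $[\frac34,1]^d$. For
$0<\ell\le\delta\le1/20$ put
\[
f_*(x)=\delta^s\sin^2(\pi x_1/\delta)\zeta(x),\qquad
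\rho=\ell(\ell/\delta)^{(s-2)/2}\le\ell .
\]
Choose distinct points $z_1,\ldots,z_{2M}$ of $\delta\bZ\times\ell\bZ^{d-1}$,
with $M\asymp\delta^{-1}\ell^{1-d}$, such that the cells
$B_j=z_j+\ell(-\frac12,\frac12)^d$ lie in $[\frac14,\frac12]^d$. Let
$\omega_j=\ell^s\omega((\cdot-z_j)/\ell)$. For $b\in[0,2]^M$ define
\[
f_b=f_*+\sum_{j=1}^M\big(b_j\omega_j+(2-b_j)\omega_{M+j}\big)+c_*\varpi .
\]
The normalizing constant $c_*\in(0,1)$ does not depend on $b$. All the $f_b$
belong to $\Sigma(s,L_0)$ for some $L_0=L_0(s,d)$.

On $B_j$ write $y$ for the first coordinate of $x-z_j$. There
\begin{equation}\label{eq:valley}
4y^2/\rho^2\le f_*/\ell^s\le\pi^2y^2/\rho^2,\qquad
|\nabla f_*|^2/f_*=4\pi^2\delta^{s-2}\cos^2(\pi y/\delta).
\end{equation}
On the \emph{core} $z_j+\ell[-\frac14,\frac14]^d$ we have $\omega_j=\ell^s$ and
$\cos^2(\pi y/\delta)\ge1/2$. Put
\[
\Lambda=n\ell^{s+d-1}\rho,\qquad\Theta=\delta^{s-2}\rho\,\ell^{d-1}.
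\]
By \eqref{eq:valley},
\begin{equation}\label{eq:info}
\int_{B_j}\frac{\omega_j^2}{f_*+\omega_j}
\le\ell^{s+d-1}\int_\bR\min\{1,\rho^2/y^2\}\,\rd y=\frac{4\Lambda}{n}.
\end{equation}
Given $\Lambda=O(\ln n)$, we make two choices of the parameters:
\begin{equation}\label{eq:choices}
\text{(I)}\ \ \delta=\ell,\ \text{ so that }M\Theta\asymp(\Lambda/n)^{\theta_1};
\qquad
\text{(II)}\ \ \delta=\tfrac1{20},\ \text{ so that }
M\Theta\asymp(\Lambda/n)^{\theta_2}.
\end{equation}

\smallskip
$2^0$. \emph{The score.} Let $\Lambda$ be a small constant, and let
$b,b'\in\{0,1\}^M$ differ only in coordinate $j$. By \eqref{eq:info}, the
squared Hellinger distance between $f_b$ and $f_{b'}$ is at most $8\Lambda/n$.
Hence the laws of the two samples are at total variation distance at most
$1/2$.

Consider the part of the core of $B_j$ where $\rho/8\le|y|\le\rho/4$. There
both densities are of order $\ell^s$. Their scores are $\nabla f_*/f_*$ and
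$\nabla f_*/(f_*+\ell^s)$, which differ by at least $c/\rho$. So, for any field,
the two losses restricted to this set add up to at least
$c\ell^s\rho^{-2}\cdot\rho\ell^{d-1}=c\Theta$. Assouad's lemma gives
$\cS_n\ge cM\Theta$. By \eqref{eq:choices}, $\cS_n\ge cn^{-\theta}$.

\smallskip
$3^0$. \emph{The information in one cell.} For $\beta\in[0,2]$ let
\[
W(\beta)=\int_{B_j}\frac{|\nabla f_*+\beta\nabla\omega_j|^2}{f_*+\beta\omega_j}.
\]
This does not depend on $j$, and
$I(f_b)=\mathrm{const}+\sum_{j\le M}\big(W(b_j)+W(2-b_j)\big)$. Where
$\omega_j=0$, the integrand does not depend on $\beta$. Where $\omega_j>0$, put
$\lambda=f_*/\omega_j$. The integrand then equals
\begin{equation}\label{eq:stieltjes}
(\lambda+\beta)\frac{|\nabla\omega_j|^2}{\omega_j}
+2\nabla\omega_j\cdot\nabla\lambda
+\frac{\omega_j|\nabla\lambda|^2}{\lambda+\beta}.
\end{equation}
On the core, $\omega_j|\nabla\lambda|^2/\lambda=|\nabla f_*|^2/f_*
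\ge c\delta^{s-2}$.

We also need to bound the oscillation of $W$. Subtract the integrand at
$\beta=0$, and use
$2|\nabla f_*||\nabla\omega_j|\le|\nabla f_*|^2\omega_j/f_*
+f_*|\nabla\omega_j|^2/\omega_j$. The difference is at most, in absolute value,
\[
2\frac{|\nabla f_*|^2}{f_*}\cdot\frac{\beta\omega_j}{f_*+\beta\omega_j}
+2\beta\frac{|\nabla\omega_j|^2}{\omega_j}
\le C\delta^{s-2}\min\{1,\rho^2/y^2\}+C\ell^{s-2}.
\]
Here we used \eqref{eq:valley} and \eqref{eq:glaeser}. Since
$\ell^{s-2+d}\le\Theta$, it follows that
\begin{equation}\label{eq:osc}
|W(\beta)-W(0)|\le C\Theta .
\end{equation}

Let $d=1$, and take choice (II) with $M=1$ and $\Lambda$ a small constant. By
\eqref{eq:stieltjes},
\[
I(f_0)-I(f_1)=W(0)+W(2)-2W(1)
=\int_{\{\omega_1>0\}}\frac{2\omega_1|\nabla\lambda|^2}
{\lambda(\lambda+1)(\lambda+2)}\ge c\Theta .
\]
The two-point bound gives $\cR_n\ge cn^{-1/3}$, which is more than is needed
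for this choice. In all other cases $n^c\le M\le Cn$, and we assume this from
now on.

\smallskip
$4^0$. \emph{The priors.} Let $k$ be the least odd integer not below $2\ln n$.
Put $\varepsilon=k^{-2}$ and $\beta_i=\sin^2(i\pi/2k)\ge i^2/k^2$ for
$i=0,\ldots,k$. Let $\sigma$ be the signed measure with mass $(-1)^i/k$ at
$\beta_i$, the masses at $\beta_0$ and $\beta_k$ being halved. By the discrete
orthogonality of the Chebyshev polynomials, $\sigma$ annihilates polynomials of
degree less than $k$. The rational function below therefore decays like
$z^{-k-1}$, and its residue at $0$ determines it:
\[
F(z):=\int\frac{\sigma(\rd\beta)}{z+\beta}
=\frac1{2kz}\prod_{i=1}^k\Big(1+\frac{z}{\beta_i}\Big)^{-1}
\ge\frac{e^{-2k^2z}}{2kz},\qquad z>0 .
\]
Define a signed measure $\tau$ on $[0,2]$ by
\[
\int h\,\rd\tau=\int\frac{h(0)-h(\beta+\varepsilon)}{\beta+\varepsilon}\,
\sigma(\rd\beta).
\]
It annihilates polynomials of degree at most $k$. Its total variation is at
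most $2k\sum_{i\ge0}(1+i^2)^{-1}\le5k$. Moreover,
\[
\int\frac{\tau(\rd\beta)}{\lambda+\beta}=\frac{F(\lambda+\varepsilon)}{\lambda}>0
\quad(\lambda>0),\qquad
\frac{F(\lambda+\varepsilon)}{\lambda}\ge\frac{ck}{\lambda}
\quad(0<\lambda\le\varepsilon).
\]
As $\tau$ sits on $k+2$ points, it is a multiple of the divided difference of
the even order $k+1$. The last display shows that the multiple is positive.
Hence $\int(\lambda+2-\beta)^{-1}\tau(\rd\beta)\ge0$ as well.

Let $\pi_+$ and $\pi_-$ be the positive and negative parts of $\tau$,
normalized to be probability measures. They have the same first $k$ moments.
Integrate \eqref{eq:stieltjes} against $\pi_+-\pi_-$. The terms affine in
$\beta$ vanish, and what remains is nonnegative at every point. The same is
true with $2-\beta$ in place of $\beta$. Keep only the part of the core where
$|y|\le\rho/(4k)$, on which $\lambda\le\varepsilon$. This gives
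\begin{equation}\label{eq:gap}
\int\big(W(\beta)+W(2-\beta)\big)(\pi_+-\pi_-)(\rd\beta)\ge c\,\Theta/k .
\end{equation}

\smallskip
$5^0$. \emph{Conclusion.} Take $\Lambda=k/(8e^3)$, and draw the $b_j$
independently from $\pi_+$ or from $\pi_-$. By \eqref{eq:gap}, the two prior
means of $I(f_b)$ differ by at least $cM\Theta/k$. By \eqref{eq:osc}, the prior
standard deviations are $O(\sqrt M\,\Theta)=o(M\Theta/k)$.

It remains to compare the two mixture laws of the sample. The probability $p$
of $B_j\cup B_{M+j}$ does not depend on $b$. Condition on which observations
fall in each of these unions, and let $n_j$ be the number in the $j$th one.
Under either mixture the groups are then independent.

Let $\bar f=f_{(1,\ldots,1)}$ and $v_j=(\omega_j-\omega_{M+j})/\bar f$. Given
$b_j$, an observation of the $j$th group has density $1+(b_j-1)v_j$ with respect
to the normalized restriction of $\bar f$. Under that reference law $v_j$ has
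mean zero, and its variance is at most $8\Lambda/(np)$ by \eqref{eq:info}.
Expand the product over the $n_j$ observations into orthogonal terms. Those of
degree at most $k$ are the same under both priors. So the squared $L_2$
distance between the two mixture densities of the group is at most
\[
4\sum_{i>k}\binom{n_j}{i}\Big(\frac{8\Lambda}{np}\Big)^i .
\]
Since $\bE\binom{n_j}{i}\le(np)^i/i!$, the total variation distance between the
two laws of the whole sample is at most
\[
M\Big(\sum_{i>k}\frac{(8\Lambda)^i}{i!}\Big)^{1/2}
\le M\Big(\sum_{i>k}e^{-2i}\Big)^{1/2}\le Me^{-k}\to0 .
\]
The method of two fuzzy hypotheses now yields $\cR_n\ge cM\Theta/k$. Together
with \eqref{eq:choices}, this proves part (b).
\epr

\section{Appendix}

\paragraph{Proof of Lemma~\ref{lem:id}.}
We have $f\in W^{1,1}$ and $\nabla f=2\sqrt f\,\nabla\sqrt f$. Integration by
parts gives
\[
\int V_\psi f=\int\big(4\sqrt f\,\psi\cdot\nabla\sqrt f-|\psi|^2f\big)
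=4\int|\nabla\sqrt f|^2-\int\big|\psi\sqrt f-2\nabla\sqrt f\big|^2 .
\]
\epr

\paragraph{Proof of Lemma~\ref{lem:flat}.}
The first assertion follows from \eqref{eq:jet}, since $g\le t$ on $R$ and
$\rho^s\le t$.

For the second, suppose that $\rho^s+J_2^\rho g(x_R)\le\varepsilon t$, and let
$\lambda\ge4\sqrt d$. On the ball of radius $\lambda\rho$ around $x_R$, the
function $g$ differs from its affine Taylor approximation by at most
$C_\lambda\varepsilon t$. Since $g\ge0$, this forces
\[
\lambda\rho|\nabla g(x_R)|\le(1+C_\lambda\varepsilon)t .
\]
Let $\hat R$ be the dyadic parent of $R$. The cube $\hat R^*$ lies within
distance $4\sqrt d\,\rho$ of $x_R$. On $\hat R^*$, therefore,
\[
|g-g(x_R)|\le4\sqrt d\,(1+C_\lambda\varepsilon)t/\lambda+C_\lambda\varepsilon t .
\]
Choose $\lambda$ large and then $\varepsilon$ small, so that the right-hand side
is at most $t/16$ and $2^s\varepsilon\le3/16$. As $g(x_R)>t/4$, the cube
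$\hat R$ is then flat. This contradicts the maximality of $R$ and proves the
alternative.

Finally, $\rho^s\le t$ means that $\rho\le\delta$. Both branches of the
alternative give $t\le C\rho^2$, because the derivatives of $g$ are bounded.
Hence $\delta\le C$.
\epr

\paragraph{Proof of Lemma~\ref{lem:cover}.}
Constants may now depend on $K$. Put $A=t/\rho^2=\delta^{s-2}$. There are only
$\ell^{-d}$ dyadic cubes of side $\ell$, so we may assume that
$\ell\le c_0\delta$ with $c_0$ small.

\smallskip
$1^0$. Let $Q$ be a dyadic cube of side $\ell$ that contains a point
$y\in Z_K$. Since $\ell\ge\rho$,
\[
A_Q:=\ell^{-2}J_2^\ell g(y)\ge\rho^{-2}J_2^\rho g(y)\ge A/K .
\]
Let $P$ be the Taylor polynomial of $g$ at $y$. Then
$\sup_Q|\nabla^2P|\asymp A_Q$, and
$|\nabla^2(g-P)|\le C\ell^{s-2}\le Cc_0^{s-2}A$ on $Q$. If $c_0$ is small, it
follows that $|\nabla^2g|\le CA_Q$ on $Q$, and that $|\nabla^2g|\ge cA_Q$ on a
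subset of $Q$ of measure at least $c|Q|$. Also, on $Q$,
\[
|\nabla g|\le|\nabla g(y)|+C\ell A_Q\le CA\rho+C\ell A_Q\le C\ell A_Q .
\]
Thus a fixed fraction of $Q$ lies in the set
\[
Z':=\big\{x\in[0,1]^d:\ |\nabla^2g(x)|\ge cA,\
|\nabla g(x)|\le C\ell\,|\nabla^2g(x)|\big\}.
\]
It suffices to prove that $|Z'|\le C\ell/\delta$.

\smallskip
$2^0$. The set $Z'$ is covered by the sets
\[
Z'_{ij}(A')=\big\{x\in[0,1]^d:\ |\partial_i\partial_jg|\ge A',\
|\partial_ig|\le C\ell A'\big\},
\]
where $1\le i,j\le d$ and $A'$ runs over the powers of two in $[cA,C]$. Put
$\delta'=(A')^{1/(s-2)}$, and take a unit segment parallel to the $j$th axis.
Cut it into at most $C/\delta'$ intervals, so short that on each of them
$\partial_i\partial_jg$ is within $A'/4$ of a polynomial $p$ of degree at most
$m-2$.

Inside one such interval, $Z'_{ij}(A')$ is contained in $\{|p|\ge3A'/4\}$, which
has at most $2m$ components. On each component $\partial_ig$ is monotone, with
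slope at least $A'/2$ in absolute value. So the part of the component where
$|\partial_ig|\le C\ell A'$ has length at most $C\ell$. By Fubini's theorem,
$|Z'_{ij}(A')|\le C\ell/\delta'$. The sum over $A'$ is geometric, and it is at
most $C\ell/\delta$.
\epr

\paragraph{Proof of Lemma~\ref{lem:sum}.}
Index the pairs by $(\delta,\rho)$. The parameter $\delta$ runs through a
geometric progression, since $\delta^{s-2}$ is a power of two. Put
\[
\rho_\delta=\big(\nu\,\delta^{-(s-2)q}\big)^{\theta_2},\qquad
\delta_0=\nu^{1/(s+d)},\qquad
\gamma(\delta)=\delta^{s-3}\min\{\rho_\delta,\delta\}.
\]
Then $N=(\rho/\rho_\delta)^{1/\theta_2}$. Also, $\rho_\delta\le\delta$ if and
only if $\delta\ge\delta_0$. For $\delta\le\delta_0$ we have
$\gamma(\delta)=\delta^{s-2}$, and these terms sum to at most
$C\nu^{\theta_1}$. For $\delta\ge\delta_0$,
\[
\gamma(\delta)=\nu^{\theta_2}\delta^{(s+d)(\theta_1-\theta_2)},\qquad
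\gamma(\delta_0)=\nu^{\theta_1},
\]
and there are at most $C\ln n$ such terms. Hence
$\sum_\delta\gamma(\delta)\le C\Phi$.

Now fix $\delta$. The unresolved pairs have $\rho\le\min\{\rho_\delta,\delta\}$,
so the sum of $T$ over them is at most $2\gamma(\delta)$. The resolved pairs
have $\rho_\delta\le\rho\le\delta$, and
\[
TN^{-a}=\gamma(\delta)(\rho_\delta/\rho)^{a/\theta_2-1}.
\]
Here $a>\theta_2$, because
\[
(2s-2)(3s+2d-2)-s(2s+d)=2(2s-1)(s-2)+d(3s-4)>0 .
\]
The sum over $\rho$ is therefore at most $C\gamma(\delta)$. This proves the
first inequality.

For $\delta_0\le\delta\le C$ we have $\delta^{s-2}\rho_\delta^2\le C$ and
$q\ge1$. Thus
\[
\nu=\rho_\delta(\delta^{s-2}\rho_\delta^2)^q\le C\delta^{s-3}\rho_\delta^3,
\qquad
\nu\sum_{\rho\ge\rho_\delta}\rho^{-2}T\le\frac{2\nu\delta^{s-3}}{\rho_\delta}
\le C\gamma(\delta)^2 .
\]
Summing over $\delta$ gives the second inequality.
\epr

\end{document}
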